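\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\title[Rigidity of Teichm\"uller space via length functions]
{Rigidity of Teichm\"uller space via geodesic length functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the holomorphic rigidity theorem of Daskalopoulos and Mese. The main step is to show that a harmonic map from a connected Riemannian domain into the Weil-Petersson completion of Teichm\"uller space stays in one stratum. We deduce this from a frequency inequality for the length of a single curve and a De Giorgi iteration, with no model space, blow-up analysis or induction on strata. In the characterization of Teichm\"uller space by the action of the mapping class group, we allow a boundary of codimension two rather than three, and we add a dimension condition that the original statement omits.
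\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results and brief history}
Our goal is a short proof of the following theorem.

\begin{theorem}[{\bf Holomorphic Rigidity of Teichm\"uller Space}]\label{main}
Let $\Gamma$ and $\T$ be the mapping class group and the Teichm\"uller space of a closed oriented surface of genus $g\ge2$. Let $\Gamma$ act properly discontinuously by biholomorphisms on a contractible K\"ahler manifold $\tilde M$. Suppose that, for some subgroup $\Gamma'$ of finite index,
\begin{itemize}
\item[(i)] $M=\tilde M/\Gamma'$ is a smooth quasiprojective variety, and
\item[(ii)] $M$ has a projective compactification $\overline M$ with boundary of codimension $\ge2$.
\end{itemize}
Then there is a $\Gamma$-equivariant holomorphic or conjugate holomorphic map $u:\tilde M\to\T$ that is a submersion at some point. If $\dim_\C M=3g-3$, or if the induced map $M\to\T/\Gamma'$ is proper, then $u$ is a biholomorphism or a conjugate biholomorphism.
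\end{theorem}

It rests on a general theorem about harmonic maps. Let $S$ be an oriented surface of genus $g$ with $p$ marked points, where $3g-3+p>0$. Write $\Gamma$ for its mapping class group, $\T$ for its Teichm\"uller space and $\Tb$ for the Weil-Petersson completion. Each stratum of $\Tb$ is a product of Teichm\"uller spaces.

\begin{theorem}\label{general}
Let $M$ be a connected complete K\"ahler manifold with universal cover $\tilde M$, and let $\rho:\pi_1(M)\to\Gamma$ be a homomorphism. Every $\rho$-equivariant harmonic map $u:\tilde M\to\Tb$ of finite energy is a smooth pluriharmonic map into a single stratum $\T'$, and the Weil-Petersson curvature tensor satisfies
\begin{equation}\label{curv}
\sum R_{i\bar jk\bar l}\,d''u^i\wedge d'\bar u^j\wedge d'u^k\wedge d''\bar u^l\equiv0.
\end{equation}
The component of $u$ in any factor of $\T'$ is holomorphic or conjugate holomorphic as soon as its real rank is $\ge3$ somewhere. In particular, this applies to $u$ itself when $\T'=\T$.
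\end{theorem}

Call $\rho$ \emph{sufficiently large} if its image contains two pseudo-Anosov elements with different fixed sets in the space of projective measured foliations.

\begin{corollary}\label{cor}
Let $M$ and $\rho$ be as in Theorem~\ref{general}. Suppose that $M$ has finite volume, $\pi_1(M)$ is finitely generated, $\rho$ is sufficiently large, and some $\rho$-equivariant map $\tilde M\to\T$ has finite energy. Then there is a $\rho$-equivariant pluriharmonic map $u:\tilde M\to\T$ satisfying \eqref{curv}. It is holomorphic or conjugate holomorphic if its real rank is $\ge3$ somewhere.
\end{corollary}

These results correspond to Theorems 1.1, 1.2 and Corollary 1.3 of Daskalopoulos and Mese \cite{DM}. The second is the one called the holomorphic rigidity theorem in their survey \cite{DMs}. Our conclusions differ from the printed ones in two places.

First, \cite[Theorem 1.1]{DM} assumes codimension $\ge3$ in (ii) and has no condition on dimension or properness. (The compactification is projective in the proof there, as it is here.) \emph{We do not prove that literal statement.} If a single equivariantly polarized $M$ satisfies its hypotheses, then so does a line bundle over $M$, and the statement fails; see Remark~\ref{cone}. On the other hand, our weaker codimension bound is satisfied by $\T$ itself when $g\ge3$. Second, the last assertion of \cite[Theorem 1.2]{DM} has to be read one factor at a time, as the example in Remark~\ref{product} shows.

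The harmonic map approach to holomorphic rigidity is due to Siu \cite{Siu}. Jost and Yau \cite{JY} proposed to apply it to $\T$, whose curvature is strongly negative by a theorem of Schumacher \cite{Sch}. The Weil-Petersson metric is incomplete, however, so the theory of Gromov-Schoen \cite{GS} and Korevaar-Schoen \cite{KS} only provides harmonic maps into $\Tb$. Most of \cite{DM} is devoted to controlling the singular set of such a map. That paper bounds its dimension, builds cutoff functions around it and, extending work of Wentworth, shows that it is empty for two-dimensional domains. All three results \cite[Theorems 1.5--1.7]{DM} are contained in the next theorem, which was conjectured in \cite{DM} and proved by Sun \cite{Sun}.

\begin{theorem}[{\bf Regularity}]\label{reg}
A harmonic map from a connected Riemannian domain $\Omega$ into $\Tb$ is a smooth map into a single stratum.
\end{theorem}

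Sun's argument is the simplest earlier one known to us. Like \cite{DM}, it compares $\Tb$ in $C^1$ with a product of model spaces, splits off a singular component of the map, and studies tangent maps of that component through harmonic replacements. Our main contribution is a proof of Theorem~\ref{reg} that needs none of these constructions. No result of \cite{DM} or \cite{Sun} is used below.

\subsection{Description of the main technical points}
There are two obstacles.

{\sc Obstacle 1: the rate of pinching.}
The length of a curve might vanish to much higher order than the map $u$ itself, so the order function of $u$ does not control it. We use a frequency function built from that one length. Since $u$ is locally a uniform limit of smooth harmonic maps into $\T$, its monotonicity is a smooth computation, and Wolpert's formula for the Hessian of length supplies the required cancellation. The outcome is that $u$ is near the boundary only on a set of polynomially small measure.

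{\sc Obstacle 2: the lack of local compactness.}
We never rescale $u$. Instead, we measure its distance to the compact convex sublevel sets of a sum of length functions. The square of this distance is subharmonic. Enlarging the sublevel set slightly makes the distance vanish except where $u$ is near the boundary, and the mean value inequality then improves its supremum. Iteration traps $u$ in a compact subset of $\T$.

The passage from frequency to doubling to a measure estimate follows Almgren \cite{Al}, Garofalo-Lin \cite{GL} and Coifman-Fefferman \cite{CF}. The idea of attaching a frequency to the pinching part of the map is from \cite{DM}. For geodesics, the cancellation in Lemma~\ref{doubling} appears in \cite{W09,BMW}. Projecting to a convex set and exploiting a small exceptional set goes back to \cite{GS}, convex subsets of the model space are used in \cite{DM,Sun}, and the iteration scheme is De Giorgi's \cite{DG}.

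\subsection{Summary of the paper}
Section~\ref{sec:wp} lists the Weil-Petersson geometry we use. Section~\ref{sec:reg} derives Theorem~\ref{reg} from a key technical lemma, which is proved in Section~\ref{sec:key}. Section~\ref{sec:siu} applies Siu's Bochner formula, and Section~\ref{sec:main} proves Theorem~\ref{main}.

\section{The Weil-Petersson completion of Teichm\"uller space}\label{sec:wp}

\subsection{Strata and length functions}
A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves on $S$. Let $\ell_\alpha$ be the hyperbolic length of the curve $\alpha$, let $d$ be the Weil-Petersson distance, and put
\[
r_\alpha=\min\{1,\ell_\alpha^{1/2}\},\qquad r=\inf_\alpha r_\alpha .
\]
We use four known facts. The constants in them depend only on $S$.

\begin{itemize}
\item[(W1)] \cite{Ma,DW,W03,Y} The space $\Tb$ is NPC, that is, complete and CAT(0). Each $\ell_\alpha$ extends continuously to a map $\Tb\to[0,\infty]$. The curves of length zero at a point form a set $\sigma$ of disjoint curves. The points with a given $\sigma$ form the stratum $\T_\sigma$, and $\T_\emptyset=\T$. This stratum is the product of the Teichm\"uller spaces of the components of $S\setminus\sigma$. The set $\{\ell_\alpha=0\text{ for all }\alpha\in\sigma\}$ is convex and is isometric to the product of their completions.

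\item[(W2)] \cite{W87,Sch} The manifold $\T$ is K\"ahler and geodesically convex. Its curvature is strongly negative in the sense of Siu; in particular, its sectional curvature is negative. Every $\ell_\alpha$ is convex, and a suitable finite sum $L=\sum_\beta\ell_\beta$ has compact sublevel sets in $\T$.

\item[(W3)] \cite[\S1.2]{W08} On $\T\cap\{\ell_\alpha\le1\}$, the vector field $\xi=\grad\ell_\alpha^{1/2}$ is bounded and satisfies
\[
\nabla_V\xi=3\ell_\alpha^{-1/2}\langle J\xi,V\rangle J\xi+O(\ell_\alpha^{3/2}|V|),
\]
where $J$ is the complex structure.

\item[(W4)] On $\T$ we have $|\grad\log\ell_\beta|\le C/r$ for every $\beta$. This combines two bounds for a harmonic Beltrami differential $\mu$. Gardiner's formula \cite[\S2.3]{W08} gives $|d\ell_\beta(\mu)|\le2\ell_\beta\|\mu\|_\infty$, and $\|\mu\|_\infty\le C\|\mu\|_{WP}/r$ by \cite[Corollary 11]{W12} and \cite[\S3.3]{BW}.
\end{itemize}

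\subsection{A convex exhaustion}
By (W2), the sets
\[
K_s=\{y\in\T:\log L(y)\le s\}
\]
are compact and convex, and they exhaust $\T$. We only consider $s$ with $K_s\ne\emptyset$.

\begin{lemma}\label{geom}
\begin{itemize}
\item[(i)] The functions $r_\alpha$ and $r$ are uniformly Lipschitz on $\Tb$. Near any point of $\T_\sigma$, the $r_\alpha$ with $\alpha\notin\sigma$ have a common positive lower bound.
\item[(ii)] There is a constant $C_0$ such that, for all $s$, all $0<\varepsilon\le1$ and all $y\in\Tb\setminus K_{s+\varepsilon}$,
\[
r(y)\le C_0\,\varepsilon^{-1}d(y,K_s).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The Lipschitz bound holds because $\xi$ is bounded. By the collar lemma, only finitely many curves have length $<1$ at a given point. This proves (i).

By (W4), we can choose $C_1$ bounding both $r|\grad\log L|$ and the Lipschitz constant of $r$. Put $C_0=2C_1$ and suppose that $d(y,K_s)<\varepsilon r(y)/C_0$. Then $r\ge r(y)/2>0$ along the shortest geodesic from $y$ to $K_s$. This geodesic therefore lies in $\T$, and
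\[
\log L(y)\le s+2C_1\,d(y,K_s)/r(y)\le s+\varepsilon.\qedhere
\]
\end{proof}

\section{Harmonic maps into $\Tb$}\label{sec:reg}

In this section and the next, $\Omega$ is a connected open subset of a smooth Riemannian $n$-manifold, and $u:\Omega\to\Tb$ is harmonic, that is, locally energy minimizing. All balls are small geodesic balls with closure in $\Omega$.

\subsection{Harmonic maps into NPC spaces}
We recall two results from \cite[Theorems 2.2 and 2.4.6, Lemma 2.4.2]{KS}. The Dirichlet problem on a ball, with data of finite energy, has a unique solution; on each compact subset this solution has a Lipschitz constant bounded in terms of its energy. Also, if $u$ and $v$ are harmonic, then $d^2(u,v)$ is weakly subharmonic.

A harmonic map with values in one stratum is a Lipschitz weak solution of the harmonic map equation, so it is smooth. We will also use the mean value inequality
\begin{equation}\label{mv}
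h(x)\le Ct^{-n}\int_{B_t(x)}h
\end{equation}
for continuous subharmonic functions $h\ge0$. Here $C$ is locally uniform in $x$.

\begin{lemma}\label{approx}
The function $d^2(u,K_s)$ is subharmonic, and it tends to $0$ locally uniformly as $s\to\infty$. On each ball $B$, the map $u$ is the uniform limit of smooth harmonic maps $u_s:B\to\T$ that are uniformly Lipschitz on compact subsets.
\end{lemma}

\begin{proof}
Since $\T$ is dense, $d(u,K_s)$ decreases to $0$. The convergence is locally uniform by Dini's theorem.

The nearest point projection $\pi_s:\Tb\to K_s$ is $1$-Lipschitz. Let $u_s$ solve the Dirichlet problem on $B$ with data $\pi_s\circ u$. Its energy is at most that of $u$, which gives the Lipschitz bounds. Uniqueness gives $\pi_s\circ u_s=u_s$, so $u_s$ has values in $K_s\subset\T$ and is smooth. Let $h$ be the harmonic function on $B$ with boundary values $d^2(u,K_s)$. The subharmonic function $d^2(u,u_s)$ has the same boundary values, so
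\[
d^2(u,K_s)\le d^2(u,u_s)\le h\le\max_{\partial B}d^2(u,K_s).
\]
Thus $u_s\to u$ uniformly. Since $B$ is arbitrary, $d^2(u,K_s)$ is subharmonic.
\end{proof}

\subsection{The completion of the proof of Theorem~\ref{reg}}
The following lemma is proved in Section~\ref{sec:key}.

\begin{lemma}[{\bf Key Technical Lemma}]\label{key}
Suppose that $w=\ell_\alpha\circ u$ vanishes at $x_0$ but does not vanish identically on any neighborhood of $x_0$. Then there are a neighborhood $Q_0$ of $x_0$ and constants $C,\kappa>0$ such that
\[
\Vol\{x\in Q_0:w(x)\le\varepsilon\}\le C\varepsilon^\kappa\qquad\text{for all }\varepsilon\ge0.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{reg}]
Consider the curves whose length vanishes identically along $u$. By (W1), $u$ maps into the product of the completed Teichm\"uller spaces of their complement. Energy is additive on products, so each component of $u$ is harmonic. Treating the components separately, we may assume that no $\ell_\alpha\circ u$ vanishes identically. We must then show that $u(\Omega)\subset\T$.

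The interior of $\{\ell_\alpha\circ u=0\}$ has no boundary point in $\Omega$, because by Lemma~\ref{key} it would have measure zero near such a point. Since $\Omega$ is connected, this interior is empty. Lemma~\ref{key} therefore applies at every zero of every $\ell_\alpha\circ u$.

Fix $x_0\in\Omega$, and apply the lemma to the finitely many curves pinched at $u(x_0)$. The other curves are controlled by Lemma~\ref{geom}(i). We obtain $R,C,\kappa>0$ with
\begin{equation}\label{thin}
\Vol\{x\in B_{2R}(x_0):r(u(x))\le\varepsilon\}\le C\varepsilon^{2\kappa}\qquad\text{for all }\varepsilon\ge0.
\end{equation}
For a large number $s$ and $k=0,1,2,\dots$, set
\[
R_k=(1+2^{-k})R,\qquad s_k=s+1-2^{-k},\qquad \delta_k=\sup_{B_{R_k}(x_0)}d(u,K_{s_k}).
\]
On $B_{R_k}(x_0)$, the subharmonic function $d^2(u,K_{s_{k+1}})$ is at most $\delta_k^2$. By Lemma~\ref{geom}(ii), it vanishes outside the set where $r\circ u\le C_02^{k+1}\delta_k$. Apply \eqref{mv} on balls of radius $2^{-k-1}R$ and use \eqref{thin}. The result is
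\[
\delta_{k+1}^2\le C\,2^{nk}\,\delta_k^2\,(2^k\delta_k)^{2\kappa}.
\]
Hence $\delta_{k+1}\le A^{k+1}\delta_k^{1+\kappa}$, with $A>1$ independent of $k$ and $s$.

Put $\theta=A^{-1/\kappa}<1$. By Lemma~\ref{approx}, we can choose $s$ so large that $A\delta_0^\kappa\le\theta$. If $\delta_k\le\theta^k\delta_0$, then
\[
\delta_{k+1}\le(A\theta^\kappa)^k\,(A\delta_0^\kappa)\,\theta^k\delta_0\le\theta^{k+1}\delta_0.
\]
So $\delta_k\to0$, and $u(B_R(x_0))\subset K_{s+1}\subset\T$.
\end{proof}

\section{Proof of the Key Technical Lemma}\label{sec:key}

\subsection{The monotonicity formula}
This subsection concerns smooth maps only. What matters is that the constants do not involve a pointwise lower bound for any length.

\begin{lemma}\label{doubling}
Let $v$ be a smooth harmonic map into $\T$, defined near the closure of $B_R(x)$, where $R\le1$. Suppose that $f=\ell_\alpha^{1/2}\circ v$ satisfies
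\[
f\le1,\qquad |dv|\le\Lambda,\qquad \int_{B_R(x)}f^2\ge\Lambda^{-1}.
\]
Then
\[
\int_{B_{2t}(x)}f^2\le C\int_{B_t(x)}f^2\qquad\text{for }0<t\le R/2,
\]
where $C$ depends only on $S$, $R$, $\Lambda$ and the local geometry of $\Omega$.
\end{lemma}

\begin{proof}
Define $1$-forms and a function on the ball by
\[
a=\langle\xi,dv\rangle=df,\qquad b=\langle J\xi,dv\rangle,\qquad e=|a|^2+|b|^2.
\]
Since $J$ is parallel, (W3) gives, in an orthonormal frame,
\begin{align*}
\nabla_ia_j&=\langle\xi,(\nabla dv)_{ij}\rangle+3b_ib_j/f+O(f^3),\\
\nabla_ib_j&=\langle J\xi,(\nabla dv)_{ij}\rangle-3b_ia_j/f+O(f^3).
\end{align*}
The tensor $\nabla dv$ is symmetric, and it is trace free because $v$ is harmonic. Therefore
\begin{equation}\label{lap}
\tfrac12\Delta f^2=|a|^2+3|b|^2+O(f^4).
\end{equation}
Moreover, $\Delta f^2\ge0$ because $\ell_\alpha$ is convex. For the tensor $T_{ij}=a_ia_j+b_ib_j-\frac12e\delta_{ij}$, summing over $i$ gives
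\begin{align*}
\nabla_iT_{ij}&=(\nabla_ia_i)a_j+(\nabla_ib_i)b_j+b_i(\nabla_ib_j-\nabla_jb_i)\\
&=\frac3f\Big(|b|^2a_j-\langle a,b\rangle b_j+\langle a,b\rangle b_j-|b|^2a_j\Big)+O(f^3\sqrt e).
\end{align*}
The singular terms cancel, and we are left with
\begin{equation}\label{stress}
|\dv T|\le C(e+f^2).
\end{equation}

Write $B_t=B_t(x)$, let $\nu$ be the outer normal, and for $0<t\le R$ put
\[
I=\int_{\partial B_t}f^2,\qquad E=\int_{B_t}e,\qquad
D=\int_{\partial B_t}fa_\nu=\frac12\int_{B_t}\Delta f^2\ge0 .
\]
Differentiation in polar coordinates gives
\begin{equation}\label{Iprime}
I'=\frac{n-1}tI+2D+O(I).
\end{equation}
In particular $I'\ge-CI$, so $\int_{B_t}f^2\le CtI$. Now \eqref{lap} implies
\begin{equation}\label{DE}
E-CtI\le D\le3E+CtI.
\end{equation}
Let $X$ be the gradient of half the squared distance to $x$, so that $\nabla X=\mathrm{Id}+O(t)$ on $B_t$. The divergence theorem for $T(X,\cdot)$, together with \eqref{stress}, gives
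\[
t\int_{\partial B_t}(a_\nu^2+b_\nu^2)-\frac t2E'=\Big(1-\frac n2\Big)E+O\big(t(E+tI)\big).
\]
Since $\int_{\partial B_t}a_\nu^2\ge D^2/I$, it follows that
\begin{equation}\label{Eprime}
E'\ge\frac{n-2}tE+\frac{2D^2}I-C(E+tI).
\end{equation}

Consider the frequency $N=tE/I$. By \eqref{DE}, we have $D(D-E)\ge E(D-E)\ge-CtEI$. Hence \eqref{Iprime} and \eqref{Eprime} yield
\[
N'\ge\frac{2t}{I^2}D(D-E)-C(N+1)\ge-C'(N+1).
\]
Thus $e^{C't}(N+1)$ is nondecreasing. The hypotheses bound $E(R)$ from above and $I(R)$ from below, so $N\le C$ on $(0,R]$. By \eqref{Iprime} and \eqref{DE}, we conclude that $tI'/I\le C$. Hence $I(2t)\le CI(t)$, and integration in $t$ finishes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{key}}
Choose $R$ so small that $w\le1/2$ on $B_{3R}(x_0)$, and take the maps $u_s$ of Lemma~\ref{approx} on this ball. By Lemma~\ref{geom}(i), the subharmonic functions $\ell_\alpha\circ u_s$ converge uniformly to $w$, so $w$ is subharmonic.

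By hypothesis, $\int_{B_{R/2}(x_0)}w>0$. Lemma~\ref{doubling} therefore applies to $u_s$ on $B_R(x)$, with a single $\Lambda$, for all large $s$ and all $x\in B_{R/2}(x_0)$. In the limit,
\begin{equation}\label{wdouble}
\int_{B_{2t}(x)}w\le C\int_{B_t(x)}w\qquad(x\in B_{R/2}(x_0),\ t\le R/2).
\end{equation}

Let $Q_0$ be a small closed coordinate cube centered at $x_0$. By \eqref{mv} and a bounded number of applications of \eqref{wdouble}, there is $A\ge1$ such that every proper dyadic subcube $Q$, with parent $\hat Q$, satisfies
\begin{equation}\label{cube}
\max_{\hat Q}w\le\frac A{\Vol Q}\int_Qw.
\end{equation}

Let $0<\varepsilon\le\max_{Q_0}w$. Since $w$ is continuous, $Q_0\cap\{w<\varepsilon\}$ is the union of the maximal closed dyadic cubes on which $w<\varepsilon$. These are proper subcubes with disjoint interiors. For each such $Q$, maximality and \eqref{cube} show that the average of $w$ on $Q$ is at least $\varepsilon/A$. As $w<\varepsilon$ on $Q$, we must have $w\ge\varepsilon/2A$ on a fraction at least $1/2A$ of $Q$. Summing over the cubes,
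\[
\Vol\Big(Q_0\cap\Big\{w<\frac\varepsilon{2A}\Big\}\Big)\le\Big(1-\frac1{2A}\Big)\Vol\big(Q_0\cap\{w<\varepsilon\}\big).
\]
Iterate this, starting from $\varepsilon=\max_{Q_0}w>0$. The lemma follows, with $\kappa$ defined by $(2A)^{-\kappa}=1-\frac1{2A}$.\qed

\section{Proof of Theorem~\ref{general} and Corollary~\ref{cor}}\label{sec:siu}

We use Siu's Bochner formula \cite{Siu} in the following form. Let $u$ be a smooth harmonic map from a K\"ahler manifold to a K\"ahler manifold of strongly negative curvature. There are a vector field $Z$ and a function $P\ge0$, both naturally associated with $u$, such that
\begin{equation}\label{bochner}
\dv Z=|D'd''u|^2+P,\qquad |Z|\le C|du|\,|D'd''u|.
\end{equation}
Wherever $P=0$, one has
\begin{equation}\label{wedge}
d''u^i\wedge d''\bar u^j=0\qquad\text{for all }i,j.
\end{equation}
For a domain of complex dimension one, this is trivial with $Z=0$ and $P=0$.

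\begin{proof}[Proof of Theorem~\ref{general}]
By Theorem~\ref{reg}, $u$ is a smooth map into one stratum $\T_\sigma$. By equivariance, the image of $\rho$ preserves $\sigma$. The sum of the identities \eqref{bochner} over the factors of $\T_\sigma$ thus descends to $M$. Multiply it by $\chi^2$, where $\chi$ has compact support, integrate by parts, and apply the Cauchy-Schwarz inequality. This gives
\[
\int_M\chi^2\big(|D'd''u|^2+P\big)\le C\int_M|d\chi|^2|du|^2.
\]
Since $M$ is complete, we can let $\chi\to1$ with $\sup|d\chi|\to0$. The energy is finite, so $D'd''u=0$ and $P=0$. Hence $u$ is pluriharmonic, and each component satisfies \eqref{wedge}. This implies \eqref{curv}.

Now let $u$ denote one component. At a point where neither $d'u$ nor $d''u$ vanishes, \eqref{wedge} forces all the forms $d''u^i$ and $d''\bar u^j$ to be multiples of a single $(0,1)$-form. The real rank there is at most $2$. Consequently, near a point of rank $\ge3$, one of $d'u$ and $d''u$ vanishes identically. By unique continuation \cite[Proposition 4]{Siu}, it vanishes on all of $\tilde M$.
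\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Under these hypotheses, Daskalopoulos and Wentworth \cite[Corollary 1.3]{DW} show that there is a $\rho$-equivariant harmonic map $\tilde M\to\Tb$ of finite energy. Theorem~\ref{general} applies to it. A pseudo-Anosov element preserves no nonempty finite set of curves, so the stratum is $\T$.
\end{proof}

\begin{remark}\label{product}
Pinching a separating curve in genus $2$ gives a stratum $\mathbb H\times\mathbb H$, where $\mathbb H$ is the upper half plane. Let $\Lambda\subset SL_2(\Z)$ be free and of finite index. Being free, $\Lambda$ lifts to the mapping class group of each one-holed torus, which gives a homomorphism $\Lambda\times\Lambda\to\Gamma$. Equip the domain $\mathbb H\times\mathbb H$ with the product hyperbolic metric, and conjugate the complex structure of its second factor. The identity map to the stratum is equivariant and harmonic. It has finite energy, since $\mathbb H/\Lambda$ has finite hyperbolic and Weil-Petersson area. It has rank $4$, but it is neither holomorphic nor conjugate holomorphic.
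\end{remark}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We may assume that $\overline M$ is normal, and that $\Gamma'$ is normal in $\Gamma$ and contained in the level $3$ subgroup. Indeed, shrinking $\Gamma'$ replaces $M$ by a finite cover. Its branch divisor, if there is one, is algebraic by (ii) and the Remmert-Stein theorem. By the Grauert-Remmert theorem, the cover extends to a finite normal projective cover of $\overline M$, so (i) and (ii) persist.

Now $\Gamma'$ is torsion free and acts freely on $\tilde M$ and $\T$. Thus $M$ and $U=\T/\Gamma'$ are smooth aspherical varieties with fundamental group $\Gamma'$. Put $n=\dim_\C M$ and $m=3g-3$. Powers of three disjoint Dehn twists generate a subgroup $\Z^3\subset\Gamma'$, so $n\ge2$. By (ii), a general one-dimensional linear section of $\overline M$ is a smooth compact curve contained in $M$. We call it a \emph{general curve}.

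\subsection{A map of finite energy}
We modify the metric used by Jost and Yau \cite{JY} so that codimension $2$ suffices.

\begin{lemma}\label{energy}
The manifold $M$ has a complete K\"ahler metric of finite volume for which some $\Gamma'$-equivariant map $\tilde M\to\T$ has finite energy.
\end{lemma}

\begin{proof}
By blowing up over the boundary, we obtain a resolution $q:\hat M\to\overline M$ for which $D=\hat M\setminus M$ has simple normal crossings and is the support of an effective divisor $E$ with $-E$ relatively ample. Let $\omega_0$ be a large multiple of the pullback of the Fubini-Study form, and let $s_E$ be the section defining $E$. For a suitable metric on $\mathcal O(E)$, the function $\tau=-\log|s_E|^2$ is at least $3$, and $\omega_1=\omega_0-i\partial\bar\partial\tau$ extends to a K\"ahler form on $\hat M$. Define
\[
\omega=\omega_0+i\partial\bar\partial\frac1{\log\tau}=(1-a)\omega_0+a\omega_1+b\,i\partial\tau\wedge\bar\partial\tau,
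\]
where
\[
a=\frac1{\tau\log^2\tau}<1,\qquad b=\frac{2+\log\tau}{\tau^2\log^3\tau}.
\]
This is a K\"ahler form on $M$. It is complete, because the proper function $\log\log\tau$ has bounded gradient.

In a small chart with $D=\{z_1\cdots z_k=0\}$, put
\[
\eta=\sum_{j\le k}\frac{i\,dz_j\wedge d\bar z_j}{|z_j|^2}+\sum_{j>k}i\,dz_j\wedge d\bar z_j .
\]
The real oriented blow-up of $\hat M$ along $D$ is a compact manifold with corners whose interior is $M$. Choose a smooth map $f$ from it to $U$ inducing the identity on $\Gamma'$. Since $f$ is smooth in polar coordinates, $|df|$ is bounded with respect to $\eta$. Also $\omega\le C\eta$. Both energy and volume are therefore finite if $\eta\wedge\omega^{n-1}$ is integrable. We have
\[
\eta\wedge\omega^{n-1}\le\eta\wedge\omega_0^{n-1}+Ca\,\eta\wedge\omega_1^{n-1}+Cb\,\eta^2\wedge\omega_1^{n-2}.
\]
By (ii), $\omega_0^{n-1}$ restricts to zero on each component of $D$. So the first term has density $O(\sum_{j\le k}|z_j|^{-1})$, which is integrable. For the other two, use the variables $\tau_j=-\log|z_j|^2$ for $j\le k$, whose sum is comparable to $\tau$. Each summand of the second term has at most one factor $|z_j|^{-2}$, and each summand of the third has at most two, with distinct indices. Their integrals are thus controlled by $\int^\infty a\,d\tau$ and $\int^\infty\tau b\,d\tau$, and both converge.
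\end{proof}

\subsection{The holomorphic map}
The inclusion $\Gamma'\subset\Gamma$ is sufficiently large. Lemma~\ref{energy} and Corollary~\ref{cor} give a $\Gamma'$-equivariant pluriharmonic map $u:\tilde M\to\T$. It induces a homotopy equivalence $\tilde M/\Z^3\to\T/\Z^3$, which is nonzero on de Rham cohomology in degree $3$. So $u$ has rank $\ge3$ somewhere. After conjugating the complex structure of $M$ if necessary, $u$ is holomorphic.

We also write $u$ for the induced homotopy equivalence $M\to U$. It is algebraic, because meromorphic functions on $M$ extend to $\overline M$ by (ii) and Levi's theorem. It contracts no compact subvariety of positive dimension, since such a subvariety is nonzero in homology. In particular, if $u$ is proper, then $n\le m$.

For $\gamma\in\Gamma$, the map $u_\gamma=\gamma^{-1}\circ u\circ\gamma$ is also holomorphic and $\Gamma'$-equivariant. We apply Hartman's uniqueness argument \cite{Ha}. The function $d^2(u,u_\gamma)$ descends to $M$. On a general curve it is subharmonic, hence constant. If the constant were positive, negative curvature would force $u$ to have real rank $\le1$ on the curve, and $u$ would contract it. General curves cover a dense set, so $u_\gamma=u$. Thus $u$ is $\Gamma$-equivariant.

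\subsection{Bijectivity}
We compare top-degree forms on $M$ and $U$, in the manner of the Eichler-Shimura isomorphism. Let $\pi$ be the universal curve over $U$ and $\lambda$ the determinant of the Hodge bundle. For $k\ge1$, put $\mathbb V=(\bigwedge^gR^1\pi_*\mathbb Q)^{\otimes k}$. This is a polarized variation of Hodge structure whose last nonzero Hodge bundle is $F^{gk}=\lambda^k$.

The period map of $U$ has finite fibers. By normalizing the closure of its image in the level $3$ Satake compactification in the function field of $U$, we obtain a projective compactification $X$ of $U$ to which $\lambda$ extends as an ample line bundle \cite[V.2.5]{FC}.

We need the following standard Hodge theory. Let $v:Y\to U$ be a morphism from a smooth variety, extending to $\hat v:\hat Y\to X$ on a smooth projective compactification with simple normal crossing boundary $D$. Because of the level structure, $v^*\mathbb V$ has unipotent local monodromy, and the canonical extension of $v^*\lambda^k$ is $\hat v^*\lambda^k$ \cite[Chapters V and VI]{FC}. The groups $H^*(Y,v^*\mathbb V)$ carry mixed Hodge structures that are functorial in $Y$. Their Hodge filtration comes from the logarithmic de Rham complex of the canonical extension, whose spectral sequence degenerates at $E_1$ (\cite[2.14 and 3.11]{Sa}; see also \cite{EZ}). The subcomplex $F^{m+gk}$ starts in degree $m$, so
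\begin{equation}\label{hodge}
F^{m+gk}H^m(Y,v^*\mathbb V_\C)=\{\text{closed sections of }\Omega^m_{\hat Y}(\log D)\otimes\hat v^*\lambda^k\}.
\end{equation}
When $\dim Y=m$, every section is closed.

Apply this to $U$ and to $M$, with compactifications chosen so that $u$ extends to a morphism $\hat M\to\hat U$. Write $\hat u:\hat M\to X$ for the resulting map and $D=\hat M\setminus M$. Since $u$ is a homotopy equivalence, $u^*$ is an isomorphism of mixed Hodge structures. Hence \emph{pullback of forms is a bijection between the two spaces \eqref{hodge}}. For large $k$ the space for $U$ is nonzero, because $\lambda$ is ample on $X$. So $u$ pulls back some $m$-form to a nonzero form, and it is a submersion at some point. This proves the first assertion of Theorem~\ref{main}. It also shows that $n=m$ when $u$ is proper.

Assume from now on that $n=m$. The set $A\subset U$ over which $\hat u$ has infinite fibers is closed and has codimension $\ge2$. Put $W=\hat u^{-1}(U\setminus A)$. For large $k$, Serre's theorem shows that $\hat u_*(K_{\hat M}(D))\otimes\lambda^k$ is globally generated. As $W\to U\setminus A$ is finite, the line bundle $K_{\hat M}(D)\otimes\hat u^*\lambda^k$ is generated at each point of $W$ by global sections. All these sections are pulled back from $U$. As sections of this line bundle, they therefore vanish on $D\cap W$ and at the critical points of $\hat u$ in $W$. It follows that $W\subset M$ and that $u:W\to U\setminus A$ is an unbranched covering. Its degree is one, because
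\[
\pi_1(W)\to\pi_1(M)\cong\pi_1(U)\cong\pi_1(U\setminus A)
\]
is surjective.

The restriction $H^2(U)\to H^2(U\setminus A)$ is injective, and hence so is $H^2(M)\to H^2(W)$. The zero divisor of the Jacobian of $u$ misses $W$, so its class in $H^2(M)$ vanishes. A nonzero effective divisor has positive degree on a general curve, so this divisor is empty. Thus $u$ is \'etale and generically injective, which makes it an open embedding.

Finally, this identifies $\tilde M$ with $\T\setminus B$ for a closed analytic set $B$. If $B$ were nonempty, of complex dimension $j$, its fundamental class would be a nonzero element of
\[
H^{BM}_{2j}(B)\cong H^{2m-2j}(\T,\T\setminus B).
\]
This group is zero, since $\T$ and $\tilde M$ are both contractible. Therefore $u$ is a biholomorphism.\qed

\begin{remark}\label{cone}
Here is the reason for the dimension condition. Let $M\subset\overline M\subset\mathbb P^N$ satisfy (i) and (ii), with $\Gamma'$ normal and torsion free, and let $M_1$ be the total space of $\mathcal O(1)|_M$. The projective cone over $\overline M$ compactifies $M_1$. Its boundary is the cone over $\overline M\setminus M$, which has the same codimension as $\overline M\setminus M$. The universal cover of $M_1$ is contractible and K\"ahler, with deck group $\Gamma'$. If the polarization $\mathcal O(1)|_M$ is $\Gamma/\Gamma'$-equivariant, then all of $\Gamma$ acts on this cover. Yet $\dim M_1=\dim M+1$.

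For $g\ge3$, take $M=U$ and $\overline M=X$, polarized by a power of $\lambda$. This shows that the last assertion of Theorem~\ref{main} needs its hypothesis. The construction also preserves the codimension $3$ hypothesis of \cite[Theorem 1.1]{DM}. That statement can therefore hold as printed only if it has no equivariantly polarized example at all, a question we do not decide. For Siegel modular varieties of degree $\ge3$ such examples do exist, so \cite[Theorem 1]{JY} needs the same condition. In \cite[Lemma 8.2]{DM}, properness is derived from small loops around the boundary that are taken to be homotopically nontrivial in $M$. The loops around the vertex of the cone show that this does not follow from (i) and (ii).
\end{remark}

\end{document}
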